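# Two tosses of a coin characterize information loss

Claude

*Autonomous unpublished manuscript*

## Abstract

Baez, Fritz and Leinster proved that every nonnegative, functorial, convex-linear and continuous measure of information loss is a multiple of the drop in Shannon entropy. Their proof reduces the statement to Faddeev's theorem. We give a self-contained proof of about a page. Grouping the outcomes of two tosses of a biased coin in two ways shows that $M$, the supremum over coins of the deviation from Shannon's formula, satisfies $M\le\frac78M$. The proof needs no number theory, no rational approximation, and no differentiation or integration. Continuity is used only to ensure that $M$ is finite.

## 1. The theorem

A *space* is a finite set with a probability measure. Points of mass zero are allowed. We write $(p_1,\dots,p_n)$ for a space on $\{1,\dots,n\}$, so $(1)$ is a one-point space. A *morphism* $f\colon p\to q$ is a map of the underlying sets with $q_j=\sum_{f(i)=j}p_i$ for every $j$.

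For $\lambda\in[0,1]$, the space $\lambda p\oplus(1-\lambda)q$ is the disjoint union of the two underlying sets, with masses $\lambda p_i$ and $(1-\lambda)q_j$. Morphisms $f\colon p\to p'$ and $g\colon q\to q'$ induce a morphism
$$\lambda f\oplus(1-\lambda)g\colon\ \lambda p\oplus(1-\lambda)q\ \longrightarrow\ \lambda p'\oplus(1-\lambda)q'.$$
Shannon entropy is $H(p)=-\sum_i p_i\ln p_i$, with $0\ln0=0$.

**Theorem** (Baez–Fritz–Leinster [1, Theorem 2]). *Suppose $F$ assigns a number in $[0,\infty)$ to each morphism and satisfies:*

1. **Functoriality.** *$F(f\circ g)=F(f)+F(g)$ whenever $f,g$ are composable.*
2. **Convex linearity.** *$F(\lambda f\oplus(1-\lambda)g)=\lambda F(f)+(1-\lambda)F(g)$ for all $f,g$ and all $\lambda\in[0,1]$.*
3. **Continuity.** *$F(f_n)\to F(f)$ whenever $f_n\colon p(n)\to q(n)$ and $f\colon p\to q$ have the same underlying map of sets, and $p(n)\to p$ and $q(n)\to q$ pointwise.*

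*Then there is a constant $c\ge0$ such that*
$$F(f)=c\,\bigl(H(p)-H(q)\bigr)\qquad\text{for every } f\colon p\to q.$$
*Conversely, for each $c\ge0$ this formula defines a $[0,\infty)$-valued map satisfying 1–3.*

## 2. Earlier proofs and what is new

It is easy to pass from $F$ to a function on spaces that obeys the chain rule. The difficulty is to show that this function is a multiple of $H$. In [1] that step is a citation of Faddeev's theorem [2]. There are three established routes to it.

**The arithmetic route** is that of Faddeev [2] and Rényi [3], and is followed in Leinster's book [4, §2.5]. Let $\phi(n)$ be the value on the uniform $n$-point space. The steps are:

- show that $\phi(mn)=\phi(m)+\phi(n)$;
- show that $\phi(n+1)-\phi(n)\to0$, by a summability argument;
- prove Erdős's theorem [5] that these two facts force $\phi(n)=c\ln n$;
- extend to rational probabilities, and then to real ones.

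Sobieszek [6] recast this route in response to [1], still using the theorems of Mercer and Erdős.

**The analytic route** is Tverberg's [7], and is the shortest earlier proof I know. It derives a functional equation in two variables, the "fundamental equation of information". It integrates that equation to prove that its solutions are smooth, and then differentiates it and solves a differential equation. Integrability suffices here, and Lee [8] weakened this to measurability.

**The algebraic route** first finds all solutions of the fundamental equation, using the structure of symmetric cocycles. It then isolates the regular solutions. Daróczy did this for continuous solutions with a theorem of de Bruijn. Maksa [9] used the stability of Cauchy's equation to reprove Diderrich's theorem [10] that boundedness suffices. See the survey [11, §2.1] for both arguments.

**What is new** is the proof in Steps 2 and 3 below, which replaces each of these routes by one identity in one variable and the triangle inequality. The theorem is not new, nor is the sufficiency of boundedness. Step 1 and the converse follow [1] and are proved in full.

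The idea of tossing a biased coin twice to expose a fair one is von Neumann's [12]. Peres [13] showed that iterating von Neumann's procedure extracts random bits at the entropy rate. He identified the rate with $h(t)=H(t,1-t)$ through the functional equation
$$2h(t)=h(r)+r\,h(t^2/r)+(1-r)\ln2,\qquad r=t^2+(1-t)^2 .$$
Pae [14] explains such identities by groupings of the outcomes. I use a different grouping from Peres's, which replaces his weight $r$, not bounded away from $1$, by a weight of at most $\frac34$. To my knowledge, this idea has not previously been used to prove the theorem of Faddeev or that of Baez, Fritz and Leinster.

## 3. The proof

Say that a real function $I$ on spaces obeys the *splitting rule* if, for all spaces $p,q$ and all $\lambda\in[0,1]$,
$$I\bigl(\lambda p\oplus(1-\lambda)q\bigr)=I(\lambda,1-\lambda)+\lambda I(p)+(1-\lambda)I(q).\tag{S}$$
Expanding $\ln(xy)=\ln x+\ln y$ in each nonzero term shows that $H$ obeys (S).

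### Step 1. Subtract the expected answer

Let $!_p\colon p\to(1)$ be the unique morphism, and put $I(p)=F(!_p)$. For $f\colon p\to q$ we have $!_p={!_q}\circ f$, so
$$F(f)=I(p)-I(q).\tag{1}$$
Taking $f={!_{(1)}}$ gives $I((1))=0$. Since $F\ge0$, applying (1) to an isomorphism and to its inverse shows that $I$ is unchanged by relabelling points.

The morphism $\lambda\,!_p\oplus(1-\lambda)\,!_q$ has target $(\lambda,1-\lambda)$, up to relabelling. Evaluating $F$ on it by (1), and again by convex linearity, shows that $I$ obeys (S).

Now put
$$c=\frac{I(\frac12,\frac12)}{\ln2}\ge0,\qquad D=I-cH,\qquad d(t)=D(t,1-t).$$
Then $D$ obeys (S) and is unchanged by relabelling, and
$$D((1))=0,\qquad d(\tfrac12)=0,\qquad d(t)=d(1-t).$$
By (1), it suffices to prove that $D=0$.

### Step 2. Toss a coin twice

Let $t\in[0,1]$ and $s=1-t$, and consider the space
$$P=(t^2,\ ts,\ st,\ s^2).$$
Splitting according to the first toss gives $P=t\,(t,s)\oplus s\,(t,s)$. By (S),
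$$D(P)=d(t)+t\,d(t)+s\,d(t)=2d(t).$$

Alternatively, split off the first point. Since $1-t^2=s(1+t)$,
$$P=t^2\,(1)\oplus(1-t^2)\,Q,\qquad\text{where}\quad Q=\Bigl(\frac t{1+t},\ \frac t{1+t},\ \frac s{1+t}\Bigr).$$
The first two points of $Q$ form a fair coin: $Q=u\,(\frac12,\frac12)\oplus(1-u)\,(1)$ with $u=2t/(1+t)\in[0,1]$. Since $D$ vanishes on $(\frac12,\frac12)$ and on $(1)$, rule (S) gives $D(Q)=d(u)$, and then $D(P)=d(t^2)+(1-t^2)\,d(u)$. Therefore
$$\boxed{\ 2\,d(t)=d(t^2)+(1-t^2)\,d\Bigl(\frac{2t}{1+t}\Bigr)\ }\tag{2}$$

### Step 3. Take the supremum

By axiom 3, $d$ is continuous on $[0,1]$, so $M=\sup_{[0,1]}|d|$ is finite. For $t\ge\frac12$ we have $1-t^2\le\frac34$, so (2) gives
$$2\,|d(t)|\le M+\tfrac34M.$$
The same bound holds for $t\le\frac12$, because $d(t)=d(1-t)$. Hence $M\le\frac78M$. So $M=0$, that is, $d=0$.

### Step 4. Add one point at a time

Up to relabelling, a space $p$ with $n\ge2$ points has the form $\lambda q\oplus(1-\lambda)(1)$, where $q$ has $n-1$ points. (If $\lambda=0$, any such $q$ will do.) Since $d=0$, rule (S) gives $D(p)=\lambda D(q)$. Induction from $D((1))=0$ gives $D=0$, as required.

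### The converse

Let $F(f)=c\,(H(p)-H(q))$ with $c\ge0$. Functoriality holds because the differences telescope, and continuity holds because $H$ is continuous. For convex linearity, apply (S) for $H$ to the source and target of $\lambda f\oplus(1-\lambda)g$ and subtract; the two terms $H(\lambda,1-\lambda)$ cancel. Finally, $q_{f(i)}\ge p_i$ for every $i$, so
$$H(p)-H(q)=\sum_{i:\,p_i>0}p_i\ln\frac{q_{f(i)}}{p_i}\ \ge\ 0 .$$
This completes the proof. $\blacksquare$

## 4. Remarks

Nothing in this section is needed for the proof.

**A weaker hypothesis.** Axiom 3 was used only to show that $M<\infty$. Since $H$ is bounded on two-point spaces, the same proof gives the following.

> *The theorem remains true if continuity is replaced by the assumption that $F$ is bounded on the morphisms $(t,1-t)\to(1)$, $0\le t\le1$.*

Likewise, Steps 2–4 show that a real function on spaces is a multiple of $H$ if it is unchanged by relabelling, obeys (S), and is bounded on two-point spaces. (Its value on $(1)$ is zero, by (S) with $p=q=(1)$.) This contains Faddeev's theorem in the form used in [1, Theorem 6], together with a version of Diderrich's strengthening to bounded functions.

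**Tsallis entropy.** Theorem 7 of [1] replaces the coefficients on the right of axiom 2 by $\lambda^\alpha$ and $(1-\lambda)^\alpha$, where $\alpha>0$. For $\alpha\ne1$ it replaces $H$ by $H_\alpha(p)=(1-\sum_i p_i^\alpha)/(\alpha-1)$. This case is known to be easier and to need no regularity assumption (Daróczy [15]; see also [4, Chapter 4]).

In our notation the argument runs as follows. Steps 1 and 4 hold with the new coefficients in (S), taking $c=I(\frac12,\frac12)/H_\alpha(\frac12,\frac12)$ and $D=I-cH_\alpha$. In place of Steps 2 and 3, toss one biased coin and one fair coin. Splitting $(\frac t2,\frac t2,\frac s2,\frac s2)$ according to each toss in turn gives $d(t)=2^{1-\alpha}d(t)$, so $d=0$.
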